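\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\df}{\rangle_{\mathrm{def}}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
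\DeclareMathOperator{\rk}{rk_{def}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A formula for the definable rank]{A formula for the definable rank, \\ and Gasch\"utz's lemma for o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of definable generators of every group $G$, connected or not, definable in an arbitrary o-minimal structure. It is the maximum of the rank of $G/G^0$, of $2$ if $G^0$ is not solvable, and of one explicit term for each abelian factor in a chief series of $G^0$ under $G$. We also prove that Gasch\"utz's lemma on lifting generators holds for all definable groups.

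Conversano showed that the definable rank of a definably connected $n$-dimensional group, if finite, is at most $n$, and is less than $n$ for non-solvable groups. We classify the groups of rank $n$, and obtain the optimal bounds $\max\{2,n-3\}$ for non-solvable groups and $\max\{2,\lceil n/4\rceil\}$ for perfect groups.

Finally, we compute the normal rank. In particular, a perfect definable group is the normal closure of one element as an abstract group.
\end{abstract}

\maketitle

\section{Introduction}

The number of generators of a finite solvable group can be read off its chief factors, by a theorem of Gasch\"utz \cite{Ga59}. Dalla Volta and Lucchini \cite{DL} developed the corresponding theory for all finite groups, and Abels and Noskov \cite{AN19,AN24} computed the number of topological generators of a connected Lie group. In this paper we solve the same problem for groups definable in o-minimal structures.

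Given a subset $X$ of a definable group $G$, let $\la X\df$ be the smallest definable subgroup containing it. We say that $X$ {\bf definably generates} $G$ if $\la X\df=G$. The {\bf definable rank} $\rk(G)$ is the least size of such a set, and we write $\rk(G)=\infty$ if there is no finite one.

This invariant was studied by Conversano \cite{Con}. Her main theorem provides a largest definably connected subgroup $\widehat G$ of finite definable rank, and shows that $G/\widehat G$ is periodic and that $\rk(G)$ is finite exactly when $\widehat G=G^0$. On the value of the rank, it states that
\[
\rk(\widehat G)\leq\dim\widehat G,\quad\text{with strict inequality if $\widehat G$ is not solvable.}
\]
For disconnected groups, \cite{Con} gives $\rk(G)\leq\rk(G^0)+|G/G^0|$. We replace these estimates by an equality, for which we need some notation.

\begin{dfn}\label{dfn:module}
A {\bf minimal $G$-module} is an infinite definable abelian group $A$, with a definable action of $G$ by automorphisms, whose proper definable invariant subgroups are all finite. Let $\End_G(A)$ be its ring of definable $G$-equivariant endomorphisms. Then $D_A=\End_G(A)\otimes\Q$ is a division ring (see Section \ref{sec:modules}). Put $G_A=G/C_G(A)$, and define:
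\begin{itemize}
\item $r(A)=\dim_{D_A}(A\otimes\Q)\in\N\cup\{\infty\}$;
\item $\theta(A)=0$ if $G$ acts trivially, and $\theta(A)=1$ otherwise;
\item $m_G(A)$, the largest $m$ such that the projection $G\to G_A$ lifts to a definable epimorphism $G\to A^m\rtimes G_A$.
\end{itemize}
We say that $A$ {\bf occurs} in $G$ if $m_G(A)\geq1$. In that case we set
\[
\rho_G(A)=\theta(A)+\left\lceil\frac{m_G(A)}{r(A)}\right\rceil,
\]
where $\lceil m/0\rceil=\infty$ and $\lceil m/\infty\rceil=1$. Otherwise $\rho_G(A)=0$.
\end{dfn}

A {\bf connected chief series} of $G$ is a maximal chain $\{1\}=N_0<\dots<N_k=G^0$ of definably connected normal subgroups of $G$. Its abelian factors are minimal $G$-modules under conjugation. Let $\sigma(G)=0$ if $G^0$ is solvable, and $\sigma(G)=2$ if it is not.

\begin{thmintro}\label{theo:formula}
For every group $G$ definable in an o-minimal structure,
\[
\rk(G)=\max\Big\{\rank(G/G^0),\ \sigma(G),\ \max_A\rho_G(A)\Big\},
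\]
where $A$ ranges over the minimal $G$-modules. It is enough to let $A$ range over the abelian factors of any one connected chief series.
\end{thmintro}

For instance, every semisimple definable group has definable rank $2$. Since $r(A)=0$ means that $A$ is periodic, $\rk(G)=\infty$ if and only if a periodic minimal module occurs in $G$.

Theorem \ref{theo:formula} is proved by lifting generators, and the same argument gives the following.

\begin{thmintro}\label{theo:gaschutz}
Let $\pi\colon G\to H$ be a definable epimorphism of definable groups, and let $\rk(G)\leq d<\infty$. If $h_1,\dots,h_d$ definably generate $H$, then there are $g_i\in\pi\inv(h_i)$ such that $g_1,\dots,g_d$ definably generate $G$.
\end{thmintro}

For finite groups this is Gasch\"utz's lemma \cite{Ga55}. Its topological version holds for metrizable compact groups \cite{CG} and for perfect connected Lie groups, but fails for $\R^2$ \cite{CV}. Bell and Wibmer \cite{BW} recently proved the version for Zariski-dense subgroups of linear algebraic groups over an algebraically closed field of characteristic $0$. Theorem \ref{theo:gaschutz} is an analogue of their theorem, for a different notion of generation and for groups that need not be linear or algebraic.

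The formula yields the best possible bounds in terms of dimension. We denote by $\Rad(G)$ the largest definably connected solvable normal subgroup of $G$.

\begin{thmintro}\label{theo:bounds}
Let $G$ be a definable group of dimension $n$.
\begin{enumerate}[(a)]
\item $\rk(G)\leq\max\{\rank(G/G^0),\ \rk(G^0)+1\}$.
\end{enumerate}
Assume now that $G$ is definably connected, $n\geq2$ and $\rk(G)<\infty$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\rk(G)\leq n$. Equality holds if and only if either $G$ is definably isomorphic to the group $R^{n-1}\rtimes R^{>0}$ of translations and positive homotheties over a definable real closed field $R$, or $G$ maps definably onto $A^n$ for a one-dimensional trivial minimal module $A$ with $r(A)=1$.
\item If $G$ is not solvable, then $\rk(G)\leq\max\{2,\dim\Rad(G)\}\leq\max\{2,n-3\}$.
\item If $G$ has no non-trivial abelian definable quotient, for instance if $G$ is perfect, then $\rk(G)\leq\max\{2,\lceil n/4\rceil\}$.
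\end{enumerate}
Real semialgebraic groups attain the bound in {\rm(a)} for every finite value of $\rk(G^0)$, in {\rm(c)} for every $n\geq3$, and in {\rm(d)} for every $n\geq5$.
\end{thmintro}

The number $r(A)$ is sensitive to the size of the structure, and it takes every possible value (Example \ref{ex:r}). In large structures, however, only linear algebra remains. This applies to all semialgebraic groups over $\R$, and to all groups in sufficiently saturated structures. Let $\varepsilon(G)$ be $0$, $1$ or $2$ according as $G$ is trivial, non-trivial abelian, or non-abelian.

\begin{thmintro}\label{theo:large}
Let $G$ be definable in an o-minimal $L$-structure $\M$ whose open intervals have cardinality greater than $|L|+\aleph_0$. Then
\[
\rk(G)=\max\Big\{\rank(G/G^0),\ \varepsilon(G),\ \max_V\rho_G(V)\Big\},
\]
where $V$ ranges over the irreducible definable representations of $G$ over definable real closed fields, and $r(V)=\dim V/\dim D_V$. Moreover, $\rk(G)$ is the same in every elementary extension of $\M$.
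\end{thmintro}

Our last result concerns normal generation. Wiegold asked whether a finitely generated perfect group must be the normal closure of one element, and Chen and Lodha \cite{CL} found counterexamples. It is shown in \cite{Con} that a perfect definable group has an element lying in no proper \emph{definable} normal subgroup. We remove the definability restriction, and treat all definable groups.

\begin{thmintro}\label{theo:normal}
Let $G$ be a non-trivial definable group.
\begin{enumerate}[(a)]
\item The least size of a set whose normal closure in the abstract group $G$ is $G$ equals $\max\{1,\rank(G/[G,G])\}$. In particular, a perfect definable group is the normal closure of one element.
\item The least size of a set contained in no proper definable normal subgroup equals $\max\{1,\rk(G/\la[G,G]\df)\}$.
\end{enumerate}
\end{thmintro}

Some of our tools are classical. The reduction to minimal kernels is also the strategy of \cite{BW}, and counting cocycles to lift through an abelian kernel comes from finite group theory \cite{Ga59,AG}. In the o-minimal setting one also has to deal with modules that are not vector spaces, with disconnected groups, and with countable structures, where countably many small sets may cover a group. The division ring $D_A$ handles the first point. For semisimple kernels, we confine the bad lifts to a single definable set of small dimension.

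\medskip
Throughout, $\M$ is a densely ordered o-minimal structure in a language $L$, and {\bf definable} means definable in $\M$ with parameters. Infinite ranks are all denoted by $\infty$.

\section{Minimal modules give lower bounds}\label{sec:modules}

We use freely the descending chain condition and the basic properties of $G^0$ and of dimension \cite{Pillay}, and the definability of quotients \cite[Theorem 7.2]{Edmundo}. A definably connected group centralizes its finite normal subgroups. A group definably generated by one element $g$ is abelian, as $\la g\df\se Z(C_G(g))$. Semisimple groups are understood to be infinite and definably connected, and definably simple groups to be non-abelian. The other results we need are the following.

\begin{fact}\label{fact:basic}
\begin{enumerate}[(a)]
\item Definably connected abelian groups are divisible \cite{Str}. If $G$ is solvable and definably connected, then $[G,G]$ is definable and definably connected \cite{BJO}.

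\item $G^0/\Rad(G)$ is trivial or semisimple. A semisimple group $N$ is perfect, $Z(N)$ is finite, and $N/Z(N)$ is a direct product of definably simple groups. An infinite definably simple group is definably isomorphic to $\mathbf S(R)^0$, for a definable real closed field $R$ and a linear algebraic group $\mathbf S$ defined over the real algebraic numbers. See \cite[4.1]{PPSI}, \cite[5.1]{PPSIII} and \cite[1.1, 3.1]{HPP}.

\item If a definable abelian group $A$ has an infinite definable family of endomorphisms, then some infinite definable subgroup of $A$ is the additive group of a definable field \cite{PS}. An infinite definable field is $R$ or $R(\sqrt{-1})$ for a one-dimensional definable real closed subfield $R$ \cite[4.1]{PSt}.

\item Let $R$ be a definable real closed field. A definable subgroup $H$ of $\GL_k(R)$ has a Lie algebra $\fh\se\mathfrak{gl}_k(R)$ of dimension $\dim H$, and definable homomorphisms between such groups are differentiable. $H^0$ and $\fh$ have the same invariant subspaces, and a vector is fixed by $H^0$ if and only if it is killed by $\fh$. If $H$ is definably connected, then $\ker\Ad=Z(H)$, and $H$ is semisimple if and only if $\fh$ is. If $H$ is infinite and definably simple, then $\fh$ is simple \cite[\S2]{PPSI}.
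\end{enumerate}
\end{fact}

For the rest of this section $A$ is a minimal $G$-module. We abbreviate
\[
E=\End_G(A),\qquad D=D_A,\qquad V=A\otimes\Q,
\]
and write $r,\theta,m$ for $r(A),\theta(A),m_G(A)$. Note that $m\dim A+\dim G_A\leq\dim G$.

By minimality $A$ is definably connected, hence divisible. So $A\to V$ is onto, and its kernel is the torsion subgroup, which is a countable union of finite groups. If $f\in E$ is non-zero, then $\ker f$ is finite, say killed by $n\geq1$, and $f$ is onto. The rule $f'(f(a))=na$ defines $f'\in E$ with $f'f=n$. Thus $D$ is a division ring containing $E$, and $V$ is a left vector space over it.

We call $A$ {\bf linear} if it is definably isomorphic to $(R^k,+)$ for a definable real closed field $R$. The group $(R,+)$ has no proper non-trivial definable subgroup. It follows that definable subgroups of $R^k$ are subspaces and that definable endomorphisms are $R$-linear. So a linear minimal module is the same as an irreducible definable representation. In this case $D$ is a division algebra over $R$, of dimension $1$, $2$ or $4$, and $r=k/\dim_RD$ is finite.

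\begin{lem}\label{lem:linear}
If $A$ is not linear, then $G_A$ is finite and $|D|\leq|L|+\aleph_0$.
\end{lem}

\begin{proof}
Suppose $A$ has an infinite definable family of endomorphisms. By Fact \ref{fact:basic}(c), it contains a definable copy of $(R,+)$ for some definable real closed field $R$. Take a definable subgroup $W$ definably isomorphic to $R^k$, with $k$ maximal. A definable copy of $(R,+)$ that is not inside $W$ would meet it trivially, against the choice of $k$. So $W$ is the sum of all such copies. It is therefore $G$-invariant, and $A=W$ is linear.

Hence, if $A$ is not linear, all definable families of endomorphisms are finite. One such family is $G_A$. Also, each $L$-formula defines only finitely many endomorphisms as its parameters vary, which bounds $|D|$.
\end{proof}

A {\bf cocycle} is a definable map $c\colon G\to A$ with $c(gh)=c(g)+gc(h)$. The {\bf coboundaries} are the maps $g\mapsto ga-a$ for $a\in A$. Both form $E$-modules, and after tensoring with $\Q$ they give $D$-vector spaces $\cB\se\cZ$.

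\begin{lem}\label{lem:vanishing}
If $G$ acts faithfully on $A$, then $\cZ=\cB$.
\end{lem}

\begin{proof}
Let $c$ be a cocycle. If $G$ is finite, put $b=\sum_hc(h)$. Summing the cocycle identity over $h$ gives $|G|c(g)=b-gb$.

If $G$ is infinite, then $A=R^k$ and $G\leq\GL_k(R)$ by Lemma \ref{lem:linear}. The fixed space of $G^0$ is proper and $G$-invariant, hence zero. By Clifford's theorem $A$ is a semisimple $G^0$-module. So $A$ is a faithful semisimple module for the Lie algebra $\fg$ of $G$, and $A^{\fg}=0$. A Lie algebra with a faithful semisimple module is reductive. By \cite[Theorem 10]{HS}, a finite-dimensional semisimple module without invariants over a reductive Lie algebra in characteristic $0$ has zero cohomology. Thus $H^1(\fg,A)=0$.

Let $G$ act on $A\oplus R$ by $g(a,t)=(ga+tc(g),t)$. The sequence of $\fg$-modules $0\to A\to A\oplus R\to R\to0$ splits, so $G^0$ fixes a vector $(a,1)$. There is only one such vector, so $G$ fixes it too. This says that $c(g)=a-ga$.
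\end{proof}

\begin{lem}\label{lem:dimension}
We have $\cB=0$ if $\theta=0$, and $\cB\cong V$ if $\theta=1$. Moreover $\dim_D\cZ/\cB=m$.
\end{lem}

\begin{proof}
If $\theta=1$, the map from $A$ to the coboundaries is $E$-linear with finite kernel. This gives the first assertion.

Put $C=C_G(A)$. The definable lifts of $G\to G_A$ to $A^l\rtimes G_A$ are the maps $g\mapsto(c_1(g),\dots,c_l(g);gC)$, where the $c_i$ are cocycles. On $C$, a cocycle is a $G$-equivariant homomorphism. So $W=(c_1,\dots,c_l)(C)$ is an invariant definable subgroup of $A^l$, and the lift is onto if and only if $W=A^l$.

We claim that $W\neq A^l$ if and only if there are $f_1,\dots,f_l\in E$, not all zero, such that $\sum f_ic_i$ vanishes on $C$. One direction is clear. For the other, let $W\neq A^l$. Add coordinate subgroups to $W$ as long as the sum stays proper, and call the result $W'$. Some coordinate subgroup $A_j$ is not contained in $W'$. Then $W'+A_j=A^l$, and $W'\cap A_j$ is finite, say killed by $n\geq1$. The rule $w+a\mapsto na$, for $w\in W'$ and $a\in A_j$, defines a non-zero definable $G$-homomorphism $A^l\to A$ that kills $W$. Its components are the required $f_i$.

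Coboundaries vanish on $C$. Conversely, a cocycle vanishing on $C$ factors through $G_A$, so its image in $\cZ$ lies in $\cB$ by Lemma \ref{lem:vanishing}. Clearing denominators, we see that $W=A^l$ if and only if $c_1,\dots,c_l$ are $D$-independent in $\cZ/\cB$.
\end{proof}

For $g_1,\dots,g_d\in G$, the map $c\mapsto(c(g_1),\dots,c(g_d))$ induces a $D$-linear map
\[
\ev\colon\cZ\to V^d.
\]

\begin{prop}\label{prop:lower}
$\rk(G)\geq\rho_G(A)$.
\end{prop}

\begin{proof}
We may assume that $m\geq1$ and that $g_1,\dots,g_d$ definably generate $G$. The zero set of a cocycle is a definable subgroup, so $\ev$ is injective. If $r$ is finite, Lemma \ref{lem:dimension} gives $\theta r+m\leq dr$. Hence $r\geq1$ and $d\geq\theta+m/r$. If $r=\infty$, use that $G$ maps onto $A\rtimes G_A$. This group is non-trivial, and it is non-abelian when $\theta=1$. So $d\geq\theta+1$.
\end{proof}

\section{Generators can be lifted}

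We now prove Theorems \ref{theo:formula} and \ref{theo:gaschutz}. Call $N$ a {\bf $G$-minimal subgroup} if it is minimal among the non-trivial definably connected normal subgroups of $G$. If such an $N$ is solvable, then it is abelian by Fact \ref{fact:basic}(a). Otherwise $\Rad(N)$ is trivial and $N$ is semisimple. We start with the abelian case.

\begin{prop}\label{prop:abelian}
Let $A$ be an abelian $G$-minimal subgroup and let $\rho_G(A)\leq d<\infty$. Then every $d$-tuple of definable generators of $G/A$ lifts to definable generators of $G$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec:modules}, with $G$ acting on $A$ by conjugation. Fix lifts $g_1,\dots,g_d$ of the given generators. Call $a\in A^d$ \emph{bad} if $H=\la a_1g_1,\dots,a_dg_d\df$ is a proper subgroup. We may assume that $a=0$ is bad.

Let $a$ be bad. Since $G=AH$, the subgroup $A\cap H$ is normal in $G$ and proper in $A$. So it is finite, say killed by $n\geq1$. The rule
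\[
c(bh)=nb\qquad(b\in A,\ h\in H)
\]
defines a cocycle, and $0=c(a_ig_i)=na_i+c(g_i)$ for all $i$. Consider the $D$-linear map $\cZ\to D$ given by restriction to $A$, and let $\cZ_0$ be its kernel. The element $z_a=c/n$ of $\cZ$ restricts to $1$, and $\ev(z_a)=-\bar a$, where $\bar a$ is the image of $a$ in $V^d$. Therefore
\[
\bar a=\ev(z_0-z_a)\in\ev(\cZ_0)\qquad\text{for every bad }a.
\]
As $A^d\to V^d$ is onto, it remains to show that $\ev(\cZ_0)\neq V^d$.

Because $z_0$ exists, $\cZ_0$ is a hyperplane of $\cZ$, and it contains $\cB$. So $m\geq1$ and $\dim_D\cZ_0/\cB=m-1$. Since $\rho_G(A)$ is finite, $r\geq1$. If $r$ is finite, then
\[
\dim_D\cZ_0=\theta r+m-1<dr,
\]
and we are done.

Suppose $r=\infty$, so that $d\geq\theta+1$. The module $A$ is not linear, so $G_A$ is finite by Lemma \ref{lem:linear}. By Maschke's theorem for $D[G_A]$, the space $V$ is a direct sum of infinitely many non-zero finite-dimensional invariant subspaces $V_j$. Then $\ev(\cB)=\bigoplus_jU_j$, where
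\[
U_j=\{(g_1v-v,\dots,g_dv-v):v\in V_j\}\se V_j^d.
\]
Now $\dim_DU_j\leq\theta\dim_DV_j<d\dim_DV_j$. So $\ev(\cB)$ has infinite codimension in $V^d$, and so does $\ev(\cZ_0)$.
\end{proof}

For semisimple kernels we need many generating pairs in any two prescribed cosets. For connected semisimple algebraic groups in characteristic $0$, it is known that the pairs generating a Zariski-dense subgroup form an open set \cite[Theorem 4.1]{BGGT}. The Vandermonde argument in the proof below goes back to Kuranishi \cite{Kur}.

\begin{lem}\label{lem:pairs}
Let $\fn\neq0$ be a semisimple Lie algebra over a definable real closed field $R$, let $\Gamma=\Aut(\fn)$, and let $a,b\in\Gamma$. There is a definable set $X\se a\Gamma^0\times b\Gamma^0$ with $\dim X<2\dim\Gamma$ such that $\Gamma^0\se\la x,y\df$ for all $(x,y)\in(a\Gamma^0\times b\Gamma^0)\setminus X$.
\end{lem}

\begin{proof}
Let $K=R(\sqrt{-1})$ and decompose $\fn_K=\fn\otimes K$ into simple ideals $\fs_j$. Choose simple roots $\alpha_i$ and Chevalley generators $e_i,f_i,h_i$ of $\fn_K$. Then $\Aut(\fn_K)=\mathbf G\rtimes\Delta$, where $\mathbf G$ is the connected adjoint group and $\Delta$ is the finite group of diagram automorphisms, acting by permuting the indices $i$. The $\fs_j$ are pairwise non-isomorphic irreducible $\fn_K$-modules. So the associative algebra generated by $\ad\fn_K$ is
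\[
\cA=\prod_j\End_K(\fs_j),
\]
and it contains $\mathbf G$. By Jordan's theorem, there is $J$ such that every finite subgroup of any $\GL(\fs_j)$ has an abelian normal subgroup of index at most $J$. Put $q=|\Delta|\cdot J!$ and
\[
\Omega=\{(x,y)\in a\mathbf G\times b\mathbf G:\ x^q\text{ and }y^q\text{ generate the unital $K$-algebra }\cA\}.
\]
This set is Zariski open, since it is a union of non-vanishing sets of determinants.

\medskip\noindent
\textbf{Claim I.} $\Omega$ is not empty.

\smallskip
Let $h$ be the element of the Cartan subalgebra with $\alpha_i(h)=1$ for all $i$. Let $t\in\mathbf G$ be the element of the maximal torus with $\alpha_i(t)=2$ for all $i$. It acts as $2^l$ on the $l$-eigenspace of $\ad h$, so $\ad h$ is a polynomial in $t^q$. Every $\tau\in\Delta$ commutes with $t$, so $(\tau t)^q=t^q$.

As the $h_i$ form a basis of the Cartan subalgebra, there are non-zero $c_i\in K$ such that $h'=2h+\sum c_ih_i$ has pairwise distinct non-zero values $\alpha_i(h')$. Put
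\[
e=\sum e_i,\qquad f=\sum c_if_i,\qquad u=\exp(-\ad e),\qquad v=\exp(\ad f).
\]
Since $[h,e]=e$ and $[h,f]=-f$, we have $u(h)=h+e$ and $v(h)=h+f$. Take $\tau\in\Delta\cap a\mathbf G$ and $\tau'\in\Delta\cap b\mathbf G$, and set
\[
x=u\,\tau t\,u\inv\in a\mathbf G,\qquad y=v\,\tau't\,v\inv\in b\mathbf G.
\]
The algebra generated by $x^q$ and $y^q$ contains $\ad(h+e)$ and $\ad(h+f)$. So it is enough to see that $h+e$ and $h+f$ generate the Lie algebra $\fn_K$. The subalgebra they generate contains
\[
[h+e,h+f]+(h+e)+(h+f)=h'.
\]
Hence it contains $(\ad h')^l(h+e)=\sum_i\alpha_i(h')^le_i$ for all $l\geq1$. By Vandermonde's determinant it contains every $e_i$, and likewise every $f_i$. This proves Claim I.

\medskip\noindent
\textbf{Claim II.} If $x,y\in\Gamma$ and $(x,y)\in\Omega$, then $H=\la x,y\df$ contains $\Gamma^0$.

\smallskip
Identify the Lie algebra of $\Gamma$ with $\fn$, so that the adjoint action of $\Gamma$ is its natural action. The Lie algebra $\fh$ of $H$ is invariant under $x$ and $y$. So $\fh\otimes K$ is invariant under $\cA$, and is a sum of some of the $\fs_j$. Suppose some $\fs_j$ is missing. Then $[\fh,\fs_j]=0$, and $H^0$ acts trivially on $\fs_j$. Consequently $x^{|\Delta|}$ and $y^{|\Delta|}$ generate a finite subgroup of $\GL(\fs_j)$. By the choice of $q$, the maps $x^q$ and $y^q$ commute on $\fs_j$. This is impossible, since they generate $\End_K(\fs_j)$. Hence $\dim H=\dim\Gamma$, which proves Claim II.

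\medskip
The variety $a\mathbf G\times b\mathbf G$ is irreducible of dimension $2\dim\Gamma$, so the complement of $\Omega$ in it has smaller dimension. The same is then true of the semialgebraic set $X=(a\Gamma^0\times b\Gamma^0)\setminus\Omega$.
\end{proof}

\begin{prop}\label{prop:semisimple}
Let $N$ be a semisimple $G$-minimal subgroup and let $2\leq d<\infty$. Then every $d$-tuple of definable generators of $G/N$ lifts to definable generators of $G$.
\end{prop}

\begin{proof}
By minimality, $G$ permutes the definably simple factors of $N/Z(N)$ transitively. So they are definably isomorphic, and $N/Z(N)$ is linear over one definable real closed field $R$. Let $\fn$ be its Lie algebra and $\Gamma=\Aut(\fn)$. By Fact \ref{fact:basic}(d), $\Ad$ identifies $N/Z(N)$ with $\Gamma^0$. Every definable automorphism of $\Gamma^0$ is conjugation by an element of $\Gamma$, namely its differential, and $C_\Gamma(\Gamma^0)$ is trivial. Conjugation in $G$ therefore gives a definable homomorphism
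\[
\pi\colon G\to\Gamma,\qquad\pi(N)=\Gamma^0,\qquad N\cap\ker\pi=Z(N).
\]
Put $P=\pi(G)$ and $Q=G/N$.

\medskip\noindent
\textbf{Claim.} Up to conjugation by $\Gamma$, there are finitely many definable epimorphisms $Q\to P$.

\smallskip
Any such map kills $\Rad(Q)$. The group $Q_1=Q/\Rad(Q)$ has finitely many definably connected normal subgroups $B$, by Fact \ref{fact:basic}(b). For each $B$, the finite normal subgroups of $Q_1/B$ lie in the centralizer of $(Q_1/B)^0$, which is finite. So there are finitely many possible kernels. Two epimorphisms with the same kernel differ by a definable automorphism of $P$. On $\Gamma^0$ this automorphism is conjugation by some $\gamma\in\Gamma$. As $C_\Gamma(\Gamma^0)$ is trivial, it is conjugation by $\gamma$ on all of $P$. The Claim follows.

\medskip
Let $g_1,\dots,g_d$ be lifts of the given generators. By the Claim, the pairs $(\varphi(g_1N),\varphi(g_2N))$, for all definable epimorphisms $\varphi\colon Q\to P$, lie in a definable set $Y$ of dimension at most $\dim\Gamma$. Let $X$ be given by Lemma \ref{lem:pairs} for $a=\pi(g_1)$ and $b=\pi(g_2)$. Then $\dim(X\cup Y)<2\dim\Gamma$. So, after multiplying $g_1$ and $g_2$ by elements of $N$, we may assume that
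\[
(\pi(g_1),\pi(g_2))\notin X\cup Y.
\]

Let $H=\la g_1,\dots,g_d\df$. Then $HN=G$ and $\pi(H)\supseteq\Gamma^0=\pi(N)$, so $\pi(H)=P$. Hence $\pi(H\cap N)$ is normal in $P$, and $(H\cap N)Z(N)$ is normal in $G$. Suppose the latter group is finite. Then it is central in $N$, and $\pi|_H$ factors through $H/(H\cap N)\cong Q$. This gives a definable epimorphism $\varphi\colon Q\to P$ with $\varphi(g_iN)=\pi(g_i)$, although $(\pi(g_1),\pi(g_2))\notin Y$. So the group is infinite, and equals $N$ by minimality. Then $H\cap N$ has finite index in $N$, whence $N\se H$ and $H=G$.
\end{proof}

\begin{prop}\label{prop:connected}
Let $N_0<\dots<N_k$ be a connected chief series of $G$. Let $d<\infty$ satisfy $d\geq\sigma(G)$, and $d\geq\rho_G(A)$ for every abelian factor $A$ of the series. Then, for each $j$, every $d$-tuple of definable generators of $G/N_j$ lifts to definable generators of $G$.
\end{prop}

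\begin{proof}
Lift from $G/N_i$ to $G/N_{i-1}$ for $i=j,\dots,1$. The kernel $A=N_i/N_{i-1}$ is a $(G/N_{i-1})$-minimal subgroup. If it is semisimple, then $d\geq\sigma(G)=2$ and Proposition \ref{prop:semisimple} applies. If it is abelian, then $r(A)$ and $\theta(A)$ are the same for $G$ and for $G/N_{i-1}$, and $m_{G/N_{i-1}}(A)\leq m_G(A)$. So Proposition \ref{prop:abelian} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:formula}]
Clearly $\rk(G)\geq\rank(G/G^0)$. Also $\rk(G)\geq\sigma(G)$, because groups of definable rank at most $1$ are abelian. By Proposition \ref{prop:lower}, $\rk(G)\geq\rho_G(A)$ for every minimal $G$-module $A$.

Conversely, let $d$ be the maximum in the statement, computed from the abelian factors of one connected chief series. If $d<\infty$, choose $d$ generators of $G/G^0$. Proposition \ref{prop:connected} lifts them to definable generators of $G$.
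\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gaschutz}]
Let $N=\ker\pi$. Suppose first that $N$ is finite. Here Gasch\"utz's count applies, as in \cite[Lemma 2.3]{BW}. The definable subgroups $B$ with $BN=G$ contain $G^0$, so they form a finite set $\mathcal S$. For $B\in\mathcal S$, let $\nu(B)$ be the number of lifts of $(h_1,\dots,h_d)$ that definably generate $B$. Then
\[
\sum_{B'\in\mathcal S,\ B'\se B}\nu(B')=|B\cap N|^d.
\]
By induction on $|B/G^0|$, the number $\nu(B)$ is the same for all definably generating $d$-tuples of $H$. The image of a definably generating $d$-tuple of $G$ has $\nu(G)>0$. Hence so does the given tuple.

In general, the finite case lifts the tuple to definable generators of $G/N^0$. Choose a connected chief series passing through $N^0$. Since $d\geq\rk(G)$, Theorem \ref{theo:formula} shows that Proposition \ref{prop:connected} applies.
\end{proof}

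\section{Optimal bounds}

\begin{proof}[Proof of Theorem \ref{theo:bounds}]
In each part we bound the terms in Theorem \ref{theo:formula}. Let $A$ be a minimal module occurring in $G$, with invariants $m,r,\theta$, and put $\rho=\rho_G(A)$.

\smallskip
(a) We may assume that $k=\rk(G^0)$ is finite. Then $\sigma(G)\leq k$. Take cocycles $c_1,\dots,c_m$ that map $C_G(A)$ onto $A^m$. As $A^m$ is definably connected, they map $C_G(A)^0$ onto $A^m$ too. So no non-trivial $\End_G(A)$-linear combination of them vanishes on $G^0$. Evaluating them at $k$ definable generators of $G^0$, we obtain $m$ vectors of $(A\otimes\Q)^k$ that are independent over $D_A$. Hence $\lceil m/r\rceil\leq k$ and $\rho\leq k+1$.

\smallskip
From now on $G$ is definably connected of finite definable rank, so $r\geq1$ and $\rho\leq\theta+m$. If $\theta=1$, then $G_A$ is infinite, and $A=R^k$ is linear by Lemma \ref{lem:linear}. If moreover $k=1$, then $G_A=R^{>0}$. Semisimple groups have dimension at least $3$, so $\sigma(G)<n$.

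\smallskip
(b) We have
\[
\rho\leq\theta+m\leq\dim G_A+m\dim A\leq n.
\]
So $\rk(G)\leq n$, with equality exactly when $\rho=n$ for some $A$. Suppose $\rho=n$. Then $\dim A=1$. If $\theta=0$, then $m=n$, and $r=1$ because $n\geq2$. If $\theta=1$, then $m=n-1$ and $G$ maps onto $R^{n-1}\rtimes R^{>0}$ with finite kernel $F$. In this case the o-minimal Euler characteristic of $G$ is $\pm|F|$. For a definably connected group it is $0$ or $\pm1$ (see \cite[\S2]{JC}), so $F$ is trivial. Conversely, both kinds of groups in the statement have a module with $\rho=n$.

\smallskip
(c) The radical of $G$ maps onto the radical of $A^m\rtimes G_A$, so
\[
\dim\Rad(G)\geq m\dim A+\dim\Rad(G_A).
\]
The right-hand side is at least $\theta+m$. This is clear if $\theta=0$ or $\dim A\geq2$, and in the remaining case $G_A=R^{>0}$. Finally, $\dim\Rad(G)\leq n-3$.

\smallskip
(d) Here $\theta=1$, and $G_A$ is not solvable by Fact \ref{fact:basic}(a). So $A=R^k$ with $k\geq2$, and $\dim G_A\geq3$. If $r=1$, then $G_A$ embeds in the multiplicative group of the opposite ring of $D_A$. So $D_A$ is not commutative, and $k=4$. Thus $kr\geq4$ in all cases. Put $j=\lceil m/r\rceil$, so that $m\geq(j-1)r+1$. Then
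\[
n\geq3+km\geq3+4(j-1)+2=4j+1,
\]
and $\rho=j+1\leq\lceil n/4\rceil$.

\smallskip
It remains to give examples. The group $\R^k\rtimes\{\pm1\}$ has definable rank $k+1$, while its identity component has definable rank $k$. The group $\SO_3(\R)\times\R^{n-3}$ has definable rank $\max\{2,n-3\}$. For $m\geq1$, the group $(\R^2)^m\rtimes\SL_2(\R)$ is perfect of dimension $2m+3$. Replacing one copy of $\R^2$ by the Heisenberg group gives a perfect group of dimension $2m+4$. In both groups the module $\R^2$ has $r=2$ and $\rho=1+\lceil m/2\rceil=\lceil n/4\rceil$.
\end{proof}

\section{Structures with large intervals}

\begin{proof}[Proof of Theorem \ref{theo:large}]
Put $\lambda=|L|+\aleph_0$, and let $A$ be a minimal $G$-module that is not linear. Some coordinate projection of $A$ contains an interval, so $|A|>\lambda$. The torsion subgroup of $A$ is countable, so $|A\otimes\Q|>\lambda$. On the other hand, $|D_A|\leq\lambda$ by Lemma \ref{lem:linear}. Hence $r(A)=\infty$. If $A$ occurs in $G$, then $G$ maps onto $A\rtimes G_A$, and so $\rho_G(A)=\theta(A)+1\leq\varepsilon(G)$. Since $\sigma(G)\leq\varepsilon(G)\leq\rk(G)$, the formula follows from Theorem \ref{theo:formula}.

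Now fix a connected chief series and pass to an elementary extension. For fixed formulas, each of the following is a first-order condition on the parameters: defining a normal subgroup of a given dimension between two terms of the series; defining an ordered field $R$ and an isomorphism from a factor $A$ onto $R^k$; defining an epimorphism $G\to A^m\rtimes G_A$ over $G_A$. So the series remains a connected chief series, and for each abelian factor $A$, linearity, $\theta(A)$ and $m_G(A)$ are unchanged. For linear $A$, the dimension of $D_A$ is unchanged, and hence so is $r(A)$. For non-linear $A$, we still have $|A|>\lambda$, so $r(A)=\infty$. As $G/G^0$ and $\sigma(G)$ are preserved as well, Theorem \ref{theo:formula} gives the same value in both structures.
\end{proof}

The term $r(A)$ cannot be removed from Theorem \ref{theo:formula}, and in Theorem \ref{theo:large} it is not enough to ask for uncountable intervals.

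\begin{ex}\label{ex:r}
Let $\M$ be a non-zero ordered vector space $W$ over an ordered field $F$, with a function symbol for each scalar. By quantifier elimination, the definable endomorphisms of $W$ are the scalars. So $r(W)=\dim_FW$, and
\[
\rk(W^n)=\lceil n/\dim_FW\rceil\qquad(n\geq1).
\]
Thus $r$ takes all positive values, including $\infty$. For $W=F=\R$, the group $W^n$ has definable rank $n$, and this drops to $1$ in a sufficiently saturated elementary extension. The value $r=0$ is attained by the copy of $\Q/\Z$ definable in $(\Q,<,+)$, considered in \cite{Con}.
\end{ex}

\section{On the normal rank}

In this section normal subgroups need not be definable. The proof of Theorem \ref{theo:normal} follows the argument for finite groups, which Kutzko \cite{Kut} extended to groups with a minimum condition on normal subgroups. That condition fails for $\SO_3(R)$ when $R$ is sufficiently saturated. We use the following substitute, which is essentially known.

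\begin{lem}\label{lem:largest}
An infinite definably simple group $S$ has a proper normal subgroup $I$ that contains every proper normal subgroup.
\end{lem}

\begin{proof}
If $S$ is not definably compact, then it is abstractly simple in a sufficiently saturated elementary extension \cite[6.3]{PPSIII}. By compactness, there is $k$ such that every element is a product of at most $k$ conjugates of $g^{\pm1}$, for any $g\neq1$. This is a first-order statement. So $S$ is simple, and $I=\{1\}$.

Let $S$ be definably compact, and write $S=\mathbf S(R)^0$ as in Fact \ref{fact:basic}(b). By transfer, $S_\R=\mathbf S(\R)^0$ is a centerless compact connected Lie group with simple Lie algebra $\fs$. The matrix entries of the elements of $S$ are bounded by an integer. So the matrices in $S$ that are infinitesimally close to $1$ form a proper normal subgroup $I$.

It is enough to find, for each rational $\delta>0$, an integer $k$ such that whenever $\|g-1\|\geq\delta$, every element is a product of at most $k$ conjugates of $g^{\pm1}$. By transfer we may work in $S_\R$. For $g\neq1$, the subspaces $\Ad(s)(\Ad(g)-1)\fs$, for $s\in S_\R$, span a non-zero ideal, and so they span $\fs$. Hence there are $s_1,\dots,s_l$ such that
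\[
(t_1,\dots,t_l)\mapsto\prod_i s_i\,(gt_ig\inv t_i\inv)\,s_i\inv
\]
is a submersion at $(1,\dots,1)$. If $g$ is replaced by any sufficiently close element, the image still contains one fixed neighborhood $U$ of $1$. Some power of $U$ is $S_\R$. So one value of $k$ works near $g$, and we conclude by compactness of $\{g:\|g-1\|\geq\delta\}$.
\end{proof}

\begin{prop}\label{prop:coset}
Let $G$ be a definable group. Every coset of $[G,G]$ contains an element whose image is non-trivial in every non-trivial perfect quotient of the abstract group $G$.
\end{prop}

\begin{proof}
Let $P$ be the preimage in $G^0$ of the center of $G^0/\Rad(G)$. It is solvable and normal in $G$, and $G^0/P=S_1\times\dots\times S_t$ with each $S_j$ infinite and definably simple. Let $I_j<S_j$ be given by Lemma \ref{lem:largest}. The product $I=I_1\times\dots\times I_t$ is normal in $G/P$. Let $J$ be its preimage in $G$. Then $G/J$ has a finite composition series.

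If $M_1,\dots,M_s$ are distinct normal subgroups of $G$ with non-abelian simple quotients, then $G\to\prod G/M_i$ is onto. So only finitely many such subgroups contain $J$; let $M_1,\dots,M_s$ be all of them. The product $\prod G/M_i$ is perfect, so $[G,G]$ also maps onto it. The given coset therefore contains an element $g$ outside every $M_i$.

Let $N$ be a normal subgroup with $g\in N$ and $G/N$ perfect. We show that $N=G$. The group $G/NJ$ is perfect and has a finite composition series. By the choice of $g$, it has no non-abelian simple quotient. Hence $NJ=G$. Writing $\bar N=NP/P$, we get $G/P=\bar NI$. As $S_j$ is perfect and commutes with $I_i$ for $i\neq j$,
\[
S_j=[S_j,S_j]\se[S_j,\bar NI]\se\bar NI_j.
\]
So $S_j=(S_j\cap\bar N)I_j$, and the normal subgroup $S_j\cap\bar N$ of $S_j$ is not contained in $I_j$. Thus $S_j\se\bar N$ for all $j$. It follows that $I\se\bar N$ and $NP=G$. Now $G/N$ is solvable and perfect, so it is trivial.
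\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:normal}]
The lower bounds follow by passing to the abelian quotients in the statement. For the upper bounds, let $d\geq1$. In (a), let $g_1,\dots,g_d$ generate $G$ modulo $[G,G]$. In (b), let them definably generate $G$ modulo $\la[G,G]\df$. Changing $g_1$ within its coset of $[G,G]$, we may assume that it is as in Proposition \ref{prop:coset}. Let $N$ be a normal subgroup containing all the $g_i$, definable in case (b).

In (a), $G/N$ is perfect and $g_1\in N$, so $N=G$.

In (b), $G/N$ has no non-trivial abelian definable quotient. Suppose $G/N$ is not trivial. If it is not definably connected, it maps onto a non-abelian finite simple group. If it is definably connected, it is not solvable, and maps onto an infinite definably simple group. Either way we obtain a non-trivial perfect quotient of $G$ in which $g_1$ is trivial, a contradiction.
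\end{proof}

\end{document}
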